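# Rank-Maximal Matchings in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how fast a rank-maximal matching can be computed. For $n$ agents and houses, $m$ acceptable pairs and $c$ ranks, the algorithm of Irving et al. (2006) takes $\mathcal O(\min(n+c,c\sqrt n)\,m)$ time, and modern flow algorithms give $c\cdot m^{1+o(1)}$. For complete strict lists, both bounds are cubic. We remove the dependence on the number of ranks and give a deterministic algorithm with running time $m^{1+o(1)}$, which also allows ties and capacities. Like the elicitation algorithm of Peters (2022), it consults an agent only while she can still be left unmatched. We show that these agents can be tracked through all ranks at almost-linear total cost. For complete strict lists, our running time is within a factor $n^{o(1)}$ of the number of queries needed to certify a necessarily rank-maximal matching, on every instance.

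## 1 Introduction

In the house allocation problem, agents rank houses and we must decide who receives which house. A standard solution concept is *rank-maximality* (Irving 2003; Irving et al. 2006). It asks for as many first choices as possible, then for as many second choices as possible, and so on. It has been applied, for instance, to assigning papers to reviewers (Garg et al. 2010).

Known algorithms pay for each rank separately. As an example, imagine an institute moving to a new building, where everybody ranks all offices. We first solve a matching problem for the first choices. We then work out which people and offices can still be left over, add the second choices between them, and solve another matching problem. There may be as many rounds as offices, and each may search the entire graph. A single maximum matching can now be found in almost-linear time (Chen et al. 2022), but the number of rounds remains. To our knowledge, the following question has been open since the problem was introduced.

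> Can a rank-maximal matching be found about as fast as a maximum matching, regardless of the number of ranks?

Peters (2022) studied a different cost, namely the number of preferences that must be elicited. His key idea is to run the rounds lazily and to question only those agents whose fate is still undecided. An exchange argument shows that every certificate needs almost all of these answers. His result counts queries, however, and identifying the undecided agents still takes one matching computation per round.

### 1.1 Our results

We answer the question affirmatively, with a deterministic algorithm that runs in time $m^{1+o(1)}$. This is optimal up to the subpolynomial factor. The algorithm also finds every pair that belongs to some rank-maximal matching. Table 1 compares it with earlier bounds.

| | general instances | complete strict lists |
|---|---|---|
| Irving et al. (2006) | $\mathcal O(\min(n+c,c\sqrt n)\,m)$ | $\mathcal O(n^3)$ |
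| one almost-linear flow computation per rank | $c\cdot m^{1+o(1)}$ | $n^{3+o(1)}$ |
| this paper | $m^{1+o(1)}$ | $\mathrm{OPT}\cdot n^{o(1)}\le n^{2+o(1)}$ |

*Table 1: Running times for rank-maximal matching. OPT is the least number of next-best queries that certifies a necessarily rank-maximal matching on the given instance.*

We keep a flow network whose flows are exactly the matchings that are optimal so far. An agent is undecided precisely when one particular arc is used by some flow. To detect arcs that no flow uses, we maintain a dual solution in which their slacks are forced to grow. The main point is that this dual solution never has to be rebuilt. Because we admit a new pair only when both of its members are undecided, its arc can be given a positive slack without changing any other slack. A single potential function therefore pays for all ranks together.

The same bound follows for serial dictatorship with ties and for the lexicographically first perfect matching.

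### 1.2 Related Work

The phase structure we use is due to Irving et al. (2006), who analysed it through the Dulmage–Mendelsohn decomposition. Michail (2007) obtained comparable bounds by a reduction to weighted matching. Paluch (2013) added capacities, and Ghosal, Nasre and Nimbhorkar (2019) showed how to find all rank-maximal pairs. Hosseini et al. (2021) introduced necessarily rank-maximal matchings, and Peters (2022) gave the lazy algorithm whose query bound we use in Corollary 1.

Almost-linear flow algorithms (Chen et al. 2022; van den Brand et al. 2023) do not answer our question directly. Their running time grows with the bit length of the costs, and the usual encoding of rank-maximality uses at least $c$ bits. General dynamic matching is not a promising route either, since maintaining an exact maximum matching under edge insertions is conditionally hard (Dahlgaard 2016).

The closest technical work is that of van den Brand et al. (2024) on graphs undergoing deletions. We use their data structure for minimum-ratio cuts as a black box. Our descent procedure follows their dual interior point method, and they already read off strongly connected components from such a dual solution. Our contribution is a formulation of rank-maximality for which this method survives the insertions and the changes of objective that every new rank brings.

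## 2 Preliminaries

We are given a set $A$ of *agents*, a set $H$ of *houses* with positive integer capacities $\kappa_h$, and a set $E\subseteq A\times H$ of *acceptable pairs*. Each pair has a *rank* in $\{1,\dots,c\}$. Ranks may be assigned arbitrarily, so ties are allowed. Let $n=|A|+|H|\ge4$ and $m=|E|$.

We may assume that nobody is isolated, that $\kappa_h$ is at most the degree of $h$, and that every rank occurs. A *matching* is a set of acceptable pairs containing each agent at most once and each house $h$ at most $\kappa_h$ times.

**Rank-maximality.** The *signature* of a matching lists its number of pairs of rank $1$, of rank $2$, and so on. A matching is *rank-maximal* if its signature is lexicographically largest. Let $\mathcal M_i$ be the set of rank-maximal matchings when only the pairs of rank at most $i$ are available, with $\mathcal M_0=\{\emptyset\}$. All members of $\mathcal M_i$ have the same size, and the definition immediately gives:

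$(\ast)$ $\mathcal M_i$ consists of the largest matchings obtained by adding pairs of rank $i$ to a member of $\mathcal M_{i-1}$.

**Networks.** A *network* is a directed graph on a set $V$ of $N$ nodes with an integer *demand* $b_v$ at each node. A *flow* assigns a nonnegative integer $x_e$ to each arc so that inflow minus outflow equals $b_v$ at every node $v$. Arcs have no upper bounds. The network is *feasible* if it has a flow, and an arc is *usable* if some flow is positive on it. We write $b(R)=\sum_{v\in R}b_v$.

**Lemma 1.** *Let $(v,w)$ be an unusable arc of a feasible network. Then there is a set $R$ with $w\in R$, $v\notin R$ and $b(R)=0$ that no arc leaves. Every arc entering $R$ is unusable.*

*Proof.* Fix a flow $x$. Let $R$ contain the nodes reachable from $w$ by following arcs forwards, or backwards if they carry flow. If $v\in R$, we could send one unit around a cycle through $(v,w)$, making this arc usable. Thus $v\notin R$. No arc leaves $R$, and $x$ vanishes on all entering arcs, so $b(R)=0$. Hence every flow has total value zero on the entering arcs. ∎

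**Minimum-ratio cuts.** Consider a connected undirected multigraph on $V$ with edge weights $u_e>0$, and a vector $g\in\mathbb R^V$ whose entries sum to zero. Define
$$\|\Delta\|_u=\sum_{e=\{v,w\}}u_e|\Delta_v-\Delta_w|,\qquad \rho=\min_{\Delta\text{ not constant}}\frac{\langle g,\Delta\rangle}{\|\Delta\|_u}.$$
The following result is the only outside ingredient of our main theorem. We state it for polynomially bounded numbers and polynomially many operations.

**Theorem 1** (van den Brand et al. 2024, min-ratio cut data structure). *There is a number $1\le\alpha\le N^{o(1)}$ such that the following holds for every $0<\varepsilon<1$ with $1/\varepsilon\le N^{o(1)}$. Let all weights lie between $N^{-\mathcal O(1)}$ and $N^{\mathcal O(1)}$. A deterministic data structure maintains the graph, the vector $g$ and a vector $y\in\mathbb R^V$ under these operations:*

- *insert or delete an edge;*
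- *add a number to one entry of $g$ and subtract it from another;*
- *return an entry of $y$.*

*After each update it returns numbers $\gamma$ and $\nu>0$ belonging to an implicit set $C\subseteq V$, with*
$$\gamma=\langle g,\mathbf 1_C\rangle,\qquad \nu\ge\|\mathbf 1_C\|_u,\qquad \gamma/\nu\le\rho/\alpha .$$
*It also supports a **toggle** by $0<\eta\le1/\nu$, which adds $\eta\mathbf 1_C$ to $y$, up to a constant vector. A toggle reports a set of edges. This set includes every edge $e=\{v,w\}$ for which $u_e(y_v-y_w)$ has changed by at least $\varepsilon$ since $e$ was inserted or last reported.*

*Initialization takes almost-linear time, each operation takes amortized time $N^{o(1)}$, and $t$ toggles report at most $\alpha t/\varepsilon$ edges in total.*

## 3 Usable Arcs

We first show how to keep a changing network free of unusable arcs. Throughout this section, $N\ge6$ and $T=N^4$.

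Each arc $e$ carries a *slack* $s_e>0$. The slacks are *consistent* if there is a vector $z\in\mathbb R^V$ with $s_{(v,w)}=z_w-z_v$ for all arcs. In that case every flow $x$ gives the same value
$$\Lambda=\sum_e x_es_e=\langle b,z\rangle\ \ge 0 .$$
Since flows are integral, **an arc with $s_e>\Lambda$ is unusable**. This will be our only reason for removing an arc.

We allow two operations.

- **Commit$(v,w)$**, for a usable arc $(v,w)$, increases $b_v$ by one and decreases $b_w$ by one. The new flows are the old flows that use this arc, with one unit on it subtracted.
- **Insert** adds a nonempty batch of arcs with given slacks in $[1/8,3T]$. The old and new slacks together must be consistent.

Both operations preserve feasibility.

**Theorem 2.** *Start from a feasible network in which the all-ones slacks are consistent and have value $\Lambda_0\le N^2$. Suppose that there are $K\le N^2$ commits and that $J\le N^2$ arcs are ever present, counting repeated insertions. The operations can be processed online and deterministically in total time $(N+J+K+\Lambda_0)\,N^{o(1)}$, so that initially and after each operation:*

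1. *exactly the unusable arcs have been removed;*
2. *the slacks are consistent, lie in $(0,1.1\,T]$, and can be read in amortized time $N^{o(1)}$;*
3. *if a node has demand $-1$ and no entering arc, all arcs leaving it have slack greater than $1/4$.*

The idea is to decrease a potential that rewards large slacks. Define
$$\varphi(s)=\frac1s+\ln\frac{3T}{s},\qquad \ell(s)=-\frac1{\varphi'(s)}=\frac{s^2}{s+1},\qquad \Phi=\Lambda+\sum_e\varphi(s_e).$$
The function $\varphi$ is decreasing, and it is at least $1/s$ on $(0,3T]$. Moreover, $0<\ell(s)<s$ and $0<\ell'(s)<1$.

We run the data structure of Theorem 1 with $\varepsilon=1/(16\alpha)$. Its graph has one edge for each arc of the network. To keep it connected, we add a fixed spanning star of *auxiliary edges*, each of weight $\zeta$, where $\zeta$ is a power of two in $(\frac1{8NT},\frac1{4NT}]$. Reports of auxiliary edges are ignored. We maintain
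$$g_v=b_v-\sum_{e\text{ enters }v}u_e+\sum_{e\text{ leaves }v}u_e, \tag{1}$$
where the sums range over arcs only. A commit, or a change to one arc, alters two entries of $g$ by opposite amounts.

The vector $z$ is not stored. Instead, we store the offset $s_{(v,w)}-(y_w-y_v)$ when an arc is inserted, and recover the slack from it. A toggle thus adds $\eta\mathbf 1_C$ to $z$ and preserves consistency.

To *refresh* an arc $e$, we read $s_e$. If $s_e>T$, we remove the arc. Otherwise we insert or reinsert its edge with a weight $u_e$ satisfying $|u_e\ell(s_e)-1|\le\varepsilon$. In both cases we update (1). Every new arc is refreshed, and Algorithm 1 is run at the start and after each operation.

> **Algorithm 1: Removing unusable arcs**
>
> 1. **while** the current pair $(\gamma,\nu)$ satisfies $\gamma\le-8\varepsilon\nu$ **do**
> 2. &emsp; let $\eta$ be the power of two with $\varepsilon/2<\eta\nu\le\varepsilon$
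> 3. &emsp; toggle by $\eta$
> 4. &emsp; refresh every reported arc

Consider an arc when line 1 is tested, and let $\bar s_e\le T$ be its slack at its last refresh. Then $u_e\ge(1-\varepsilon)/\bar s_e$. As the arc has not been reported since, $|s_e-\bar s_e|<\varepsilon/u_e\le\bar s_e/15$. Using $0<\ell'<1$, we obtain
$$|u_e\ell(s_e)-1|\le2\varepsilon,\qquad u_e\ge\frac1{2T},\qquad s_e\le1.1\,T. \tag{2}$$

We begin with the effect of a single toggle.

**Lemma 2.** *A toggle keeps all slacks in $(0,3T]$ and decreases $\Phi$ by at least $2\varepsilon^2$.*

*Proof.* Let $\delta_e$ be the change of $s_e$. We have
$$\sum_eu_e|\delta_e|\le\eta\nu\le\varepsilon .$$
In particular, $|\delta_e|\le\varepsilon/u_e\le\bar s_e/15$. The new slack therefore lies between $\frac{13}{15}\bar s_e$ and $\frac{17}{15}\bar s_e$.

For every $r$ between $s_e$ and $s_e+\delta_e$, (2) gives $|u_e\ell(r)-1|\le3\varepsilon$. Since $\varepsilon\le1/16$, this implies $|1/\ell(r)-u_e|\le4\varepsilon u_e$. Integrating $\varphi'=-1/\ell$ yields
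$$\varphi(s_e+\delta_e)-\varphi(s_e)\le-u_e\delta_e+4\varepsilon u_e|\delta_e| .$$
The value $\Lambda$ changes by $\eta\langle b,\mathbf 1_C\rangle$, and by (1),
$$\eta\langle b,\mathbf 1_C\rangle-\sum_eu_e\delta_e=\eta\gamma .$$
Hence $\Phi$ changes by at most $\eta\gamma+4\varepsilon\eta\nu\le-4\varepsilon\eta\nu\le-2\varepsilon^2$. ∎

Next, we bound the work over all operations together. Let $L=\varphi(1/8)=8+\ln(24T)$.

**Lemma 3.** *Every removed arc is unusable, and all slacks stay in $[1/T,3T]$. The total number of toggles is at most $(\Lambda_0+JL)/(2\varepsilon^2)$.*

*Proof.* We use induction over the toggles, commits, insertions and removals. As long as the claims hold, the network is feasible and every term of $\Phi$ is nonnegative. These events affect $\Phi$ as follows.

- An insertion leaves $\Lambda$ unchanged, because an old flow is still a flow. Each new arc adds at most $L$ to $\Phi$. The initial arcs also contribute at most $L$ each.
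- Commit$(v,w)$ decreases $\Lambda=\langle b,z\rangle$ by $s_{(v,w)}>0$ and changes nothing else in $\Phi$.
- Removing an unusable arc leaves $\Lambda$ unchanged and removes a nonnegative term.
- A toggle decreases $\Phi$ by at least $2\varepsilon^2$, by Lemma 2.

After $t$ toggles we therefore have
$$0\le\Phi\le\Lambda_0+JL-2\varepsilon^2t\le N^2\bigl(9+\ln(24N^4)\bigr)\le T,$$
where the last step uses $N\ge6$. This bounds $t$. It also gives $1/s_e\le\varphi(s_e)\le T$ and $\Lambda\le T$. Finally, an arc is only removed when $s_e>T\ge\Lambda$, so it is unusable. ∎

It remains to show that Algorithm 1 does not stop too early.

**Lemma 4.** *When Algorithm 1 stops, every remaining arc is usable and property 3 of Theorem 2 holds.*

*Proof.* At this point $\rho/\alpha\ge\gamma/\nu>-8\varepsilon$, so $\rho>-1/2$. Note that the auxiliary edges have total weight at most $1/(4T)$.

Suppose that some remaining arc is unusable, and take the set $R$ from Lemma 1. Let $U$ be the total weight of the arcs entering $R$. By (2), $U\ge1/(2T)$. Since $b(R)=0$ and no arc leaves $R$, equation (1) gives $\langle g,\mathbf 1_R\rangle=-U$. Further,
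$$\|\mathbf 1_R\|_u\le U+\frac1{4T}\le\frac32U .$$
Thus $\rho\le-2/3$, a contradiction.

Now let $v$ have demand $-1$ and no entering arc, and let $U$ be the total weight of the arcs leaving it. For $\Delta=-\mathbf 1_{\{v\}}$ we have $\langle g,\Delta\rangle=1-U$ and $\|\Delta\|_u\le U+1/(4T)$. The bound $\rho>-1/2$ gives $U<2+1/(4T)<3$. By (2), each arc $e$ leaving $v$ satisfies
$$s_e>\ell(s_e)\ge\frac{1-2\varepsilon}{3}>\frac14 . \qquad ∎$$

*Proof of Theorem 2.* The three properties follow from (2) and Lemmas 3 and 4.

By Lemma 3, all weights stay between inverse-polynomial and polynomial bounds, so Theorem 1 applies throughout. The weights can be chosen as binary fractions with $\mathcal O(\log N)$ bits. At a toggle we have $\zeta\le\nu\le|\gamma|/(8\varepsilon)\le N^{\mathcal O(1)}$. Hence the step sizes and slacks are also binary fractions with $\mathcal O(\log N)$ bits.

There are $t=(\Lambda_0+J)N^{o(1)}$ toggles and at most $J+\alpha t/\varepsilon$ refreshes. Each toggle, refresh and commit uses a constant number of data structure operations, which gives the claimed time. ∎

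## 4 Rank-Maximal Matchings

We now describe a network whose flows are the matchings that are optimal so far. Its nodes are the agents, the houses, and two extra nodes $p$ and $q$. For a counter $k$, initially zero, the demands are
$$b_a=-1,\qquad b_h=\kappa_h,\qquad b_p=|A|-k,\qquad b_q=k-\sum_h\kappa_h .$$
A matching $M$ is represented by the vector $x^M$ with

- one unit on $(a,h)$ for each pair in $M$;
- one unit on $(a,p)$ for each unmatched agent $a$;
- as many units on $(q,h)$ as $h$ has free places;
- $|M|-k$ units on the *counter arc* $(q,p)$.

This vector meets all demands. It is a flow whenever $|M|\ge k$ and the arcs it needs are present. Commit$(q,p)$ increases $k$ by one.

At the start, only the arcs $(a,p)$ and $(q,h)$ are present. The all-ones slacks are consistent, as witnessed by $z=0$ on $A\cup\{q\}$ and $z=1$ on $H\cup\{p\}$. We call an agent $a$ *undecided* while $(a,p)$ is present, and a house $h$ undecided while $(q,h)$ is present. Following the rule of Irving et al., which Peters also uses, Algorithm 2 only considers pairs whose members are both undecided.

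> **Algorithm 2: Computing a rank-maximal matching**
>
> 1. initialize the structure of Theorem 2 with the starting network
> 2. **for** $i=1,\dots,c$ **do**
> 3. &emsp; $F\gets$ the pairs of rank $i$ whose agent and house are both undecided
> 4. &emsp; **if** $F\ne\emptyset$ **then**
> 5. &emsp;&emsp; Insert, as one batch, $(q,p)$ with slack $\frac18$ and each $(a,h)\in F$ with slack $s_{(a,p)}+s_{(q,h)}-\frac18$
> 6. &emsp;&emsp; **while** $(q,p)$ is present **do** Commit$(q,p)$
> 7. **for** each agent $a$ **do** Commit any present arc leaving $a$
> 8. **return** the pairs $(a,h)\in A\times H$ committed in line 7

The second part of the next lemma is what allows us to reuse the slacks from one rank to the next.

**Lemma 5.** *Every Insert in Algorithm 2 meets the requirements of Section 3. After iteration $i$, and at the start for $i=0$:*

1. *the flows are exactly the vectors $x^M$ with $M\in\mathcal M_i$, and these matchings have size $k$;*
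2. *there is a set $R$ with $p\in R$ and $q\notin R$ that no arc enters or leaves.*

*Proof.* At the start, the only flow is $x^\emptyset$, and we can take $R=A\cup\{p\}$. Assume both claims after iteration $i-1$. By feasibility, $b(R)=0$.

Let $\mathcal M'$ be the set of matchings obtained by adding pairs of rank $i$ to a member $M_0$ of $\mathcal M_{i-1}$. If $(a,h)$ is such an added pair, then $x^{M_0}$ is positive on $(a,p)$ and on $(q,h)$. Hence $(a,h)\in F$. In particular, if $F=\emptyset$, then $\mathcal M_i=\mathcal M_{i-1}$ and we are done. So let $F\neq\emptyset$.

*The insertion is allowed.* Let $z$ witness the consistency of the current slacks. Adding a constant to $z$ on $R$ changes no slack, so we may assume $z_p-z_q=1/8$. For $(a,h)\in F$ we then get
$$z_h-z_a=(z_h-z_q)+(z_p-z_a)-(z_p-z_q)=s_{(q,h)}+s_{(a,p)}-\tfrac18 .$$
Thus the enlarged set of slacks is consistent. By Theorem 2, $s_{(a,p)}>1/4$, and both old slacks lie in $(0,1.1\,T]$. Hence the new slack lies in $[1/8,3T]$.

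*After the insertion, the flows are the vectors $x^M$ with $M\in\mathcal M'$.* Each such vector is a flow, as all added pairs lie in $F$. Conversely, let $x$ be a flow. Undecided agents lie in $R$ and undecided houses lie outside $R$. The only arcs leaving $R$ are therefore those in $F$, and the only entering arc is $(q,p)$. Since $b(R)=0$,
$$x_{(q,p)}=\sum_{e\in F}x_e .$$
Replace each unit on an arc $(a,h)\in F$ by one unit on $(a,p)$ and one on $(q,h)$, and set the flow on $(q,p)$ to zero. By the last equation, this preserves all demands. The result is a flow of the old network, so it equals $x^{M_0}$ for some $M_0\in\mathcal M_{i-1}$. The pairs of $F$ used by $x$ join distinct unmatched agents of $M_0$ to free places of $M_0$. Adding them to $M_0$ gives a matching $M\in\mathcal M'$ with $x=x^M$.

*The loop selects the largest matchings.* Throughout line 6, the flows represent the members of $\mathcal M'$ of size at least $k$. The counter arc is usable exactly when one of them has size greater than $k$. The loop therefore ends when $k$ is the maximum size in $\mathcal M'$, and $(\ast)$ gives the first claim.

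For the second claim, consider the operation that led to the removal of $(q,p)$. Apply Lemma 1 to the network just after this operation, before any arcs are removed. We obtain a set containing $p$ but not $q$ that no arc leaves. All arcs entering it are unusable, so they are removed as well. ∎

This brings us to our main result.

**Theorem 3.** *A rank-maximal matching, together with the set of all pairs that occur in some rank-maximal matching, can be computed deterministically in time $m^{1+o(1)}$. This holds for any number of ranks, with ties, and with capacities on the houses.*

*Proof.* By Lemma 5, the flows just before line 7 represent $\mathcal M_c$. All arcs present at that time are usable, so the arcs in $A\times H$ are exactly the pairs occurring in some rank-maximal matching.

When line 7 reaches an agent, her demand is still $-1$. By feasibility, a usable arc leaves her. At the end, take any flow of the final network and add one unit on each arc committed in line 7. This gives a flow $x^M$ with $M\in\mathcal M_c$. The unit leaving each agent lies on her committed arc, so the algorithm returns $M$.

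For the running time, we sort the pairs by rank and apply Theorem 2 with
$$N=n+2,\qquad J\le n+2m,\qquad K\le2|A|,\qquad \Lambda_0=|A|+\sum_h\kappa_h\le n+m .$$
The last three quantities are at most $N^2$, and $n\le2m$. The total time is $m^{1+o(1)}$. ∎

Our algorithm shares the laziness of the elicitation algorithm of Peters (2022). To state this, suppose that $|A|=|H|\ge3$, all capacities are one, and the lists are complete and strict. A *next-best query* returns the best house that an agent has not yet named. Let $\mathrm{OPT}$ be the least number of such queries after which some matching is rank-maximal under every completion of the answers.

**Corollary 1.** *With next-best queries, a necessarily rank-maximal matching can be found in total time $\mathrm{OPT}\cdot n^{o(1)}$.*

*Proof.* In iteration $i$, we obtain $F$ by asking each undecided agent for her next house. Let $Q$ be the total number of queries. Then $J\le n+2Q$ and $\Lambda_0=n$, so the running time is $(n+Q)n^{o(1)}$. The execution depends only on the answers received. Its output is therefore rank-maximal under every completion.

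In round $i<|A|$, the algorithm of Peters (2022) queries every agent who was even in the Dulmage–Mendelsohn decompositions of all earlier phases of the algorithm of Irving et al. He proves that this takes at most $\frac32\mathrm{OPT}$ queries. An agent who is not even in phase $j$ is matched in every member of $\mathcal M_j$ (Irving et al. 2006), and hence in every member of all later sets. An agent whom we query in iteration $i$ is unmatched in some member of $\mathcal M_{i-1}$. Allowing for our additional last round, we get $Q\le\frac32\mathrm{OPT}+|A|$.

Finally, $\mathrm{OPT}\ge|A|-1$. Indeed, if two agents have revealed nothing, each might rank the house assigned to the other first. ∎

We close with two further consequences. In *serial dictatorship with ties* (Svensson 1994), the agents are processed in a fixed order. Each secures her best indifference class that is compatible with the classes already secured. The *lexicographically first perfect matching* for an ordering of the edges contains the first edge if possible, subject to this the second edge if possible, and so on.

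**Corollary 2.** *An outcome of serial dictatorship with ties, and the lexicographically first perfect matching of a bipartite graph that has a perfect matching, can each be computed deterministically in time $m^{1+o(1)}$.*

*Proof.* For the first problem, order the indifference classes first by agent and then by preference, and give each class its own rank. The rank-maximal matchings are then exactly the possible outcomes, so Theorem 3 applies.

For the second, direct all edges from left to right, with demand $-1$ on the left and $1$ on the right. The flows are the perfect matchings, and the all-ones slacks are consistent. Go through the edges in order and commit each one that is still present. An edge is present exactly when it extends the committed edges to a perfect matching, so Theorem 2 gives the result. ∎

## 5 Discussion

Several questions remain open.

Firstly, our algorithm inherits the large subpolynomial overhead of Theorem 1, and we do not expect it to be practical. It would be interesting to find an elementary algorithm with running time $\tilde{\mathcal O}(m\sqrt n)$ for any number of ranks.

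Secondly, our proof uses the fact that the gain at each rank equals the flow on a single arc. We do not know such a formulation for rank-maximal matchings of maximum cardinality, or for fair matchings (Huang et al. 2016). Our result does not cover these objectives, nor does it cover non-bipartite graphs.
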